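\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\GLp}{{\rm GL}^+}
\newcommand{\WeH}{W_{\rm eH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[1]

\begin{document}
\title{The exponentiated Hencky-logarithmic strain energy in three dimensions:\\ polyconvexity, relaxation and existence of minimizers}
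\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compressible exponentiated Hencky energy
\[
\WeH(F)=\frac{\mu}{k}\,e^{k\,\|\dev_n\log U\|^2}+\frac{\kappa}{2\widehat k}\,e^{\widehat k\,[\tr(\log U)]^2},\qquad U=\sqrt{F^TF},\quad \det F>0 .
\]
Neff, Lankeit, Ghiba, Martin and Steigmann proved that it is polyconvex for $n=2$, $k\ge\frac13$, $\widehat k\ge\frac18$. For $n=3$ it is not globally rank-one convex, and ellipticity was known on the cone $\|\dev_3\log U\|^2\le\frac23$.

We determine how far the planar theorem extends to $n=3$, for all $\mu,\kappa>0$, $k\ge1$ and $\widehat k\ge\frac18$. The polyconvex, quasiconvex and rank-one convex envelopes of $\WeH$ coincide, and they are obtained by ordinary convexification in three alternating invariants of $U$. The energy equals its polyconvex envelope whenever $\lam_{\max}/\lam_{\min}\le121.3$, in particular on the cone $\|\dev_3\log U\|^2\le11.5$, and whenever two principal stretches are equal. Minimizers exist among the deformations with gradients in this cone. For no choice of the parameters can $11.5$ be replaced by $24.1$.
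\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
The exponentiated Hencky energy
\begin{equation}\label{weh}
\WeH(F)=\begin{cases}\displaystyle\frac{\mu}{k}\,e^{k\,\|\dev_n\log U\|^2}+\frac{\kappa}{2\widehat k}\,e^{\widehat k\,(\log\det U)^2}&\text{if }\det F>0,\\[1mm]+\infty&\text{if }\det F\le0,\end{cases}
\end{equation}
was introduced by Neff, Ghiba and Lankeit \cite{PartI}. Here $\mu,\kappa>0$ are the shear and bulk moduli and $k,\widehat k>0$ are dimensionless. The main theorem of Neff, Lankeit, Ghiba, Martin and Steigmann \cite{PartII} states that $\WeH$ is polyconvex for $n=2$, $k\ge\frac13$ and $\widehat k\ge\frac18$, which leads to an existence theory in plane elastostatics. Ghiba, Neff and \v Silhav\'y \cite{GNS} lowered the first bound to $k\ge\frac14$, the optimal value for the isochoric term \cite{MGN1}. Planar energies with a volumetric-isochoric split have been studied further in \cite{VGMN,AFGKK}.

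Much less is known for $n=3$. The planar statement cannot hold globally, because $\WeH$ is not rank-one convex \cite{PartI,MGN2}. On the other hand, numerical experiments indicated ellipticity on a large cone
\begin{equation}\label{cone}
\cE_\sigma=\{F\in\GLp(3):\ \|\dev_3\log U\|^2\le\sigma\},
\end{equation}
see \cite[Section 6]{PartII}; the value $\sigma=27$ appears in \cite{PartIII}. Such cones are the elastic domains of von Mises plasticity. Ghiba, Neff and Martin \cite{GNM} proved ellipticity on $\cE_{2/3}$. For the quadratic Hencky energy with a nonnegative first Lam\'e constant, a polyconvex extension from the stretches in $(e^{-2/3},e^{1/3})$ was constructed in \cite{MGN3}. Ellipticity on a cone does not by itself give minimizers. We therefore ask at which deformation gradients the three-dimensional energy \eqref{weh} is polyconvex, and what replaces it at the others.

\subsection{Polyconvexity}
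Following Ball \cite{Ball}, a function $W:\GLp(3)\to\R$ is polyconvex if it is a convex function of $(F,\Cof F,\det F)\in\R^{18}\times\R_+$. Let $W\ge0$ be continuous, and put $W=+\infty$ outside $\GLp(3)$. We write $PW$ and $RW$ for the largest polyconvex and the largest rank-one convex function below $W$, and
\[
QW(F)=\inf\Big\{\int_{(0,1)^3}W(F+\nabla\vartheta)\,dx:\ \vartheta\in W_0^{1,\infty}((0,1)^3;\R^3)\Big\}.
\]
We say that $W$ is \emph{polyconvex at $F$} if $PW(F)=W(F)$. Then the homogeneous deformation $x\mapsto Fx$ is a global minimizer for its own boundary values. If $W$ is smooth, it is also Legendre--Hadamard elliptic at $F$.

Let $R_1W(F)$ be the infimum of $(1-\theta)W(F_0)+\theta W(F_1)$ over all decompositions $F=(1-\theta)F_0+\theta F_1$ with $\theta\in[0,1]$ and ${\rm rank}(F_1-F_0)\le1$, and let $R_2W=R_1(R_1W)$. Then
\begin{equation}\label{chain}
PW\le RW\le R_2W,\qquad PW\le QW\le R_2W\qquad\text{on }\GLp(3).
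\end{equation}
The last inequality follows by using twice the usual lamination construction \cite[Lemma 3.11]{Dac}. Its gradients stay arbitrarily close to the segment $[F_0,F_1]\subset\GLp(3)$, so the value $+\infty$ causes no difficulty.

Isotropic polyconvex functions can be characterized by means of singular values \cite{Mielke,WP}. In three dimensions this reduces the computation of $PW$ to a convexification in seven variables \cite{NPPW}. It does not decide whether $PW=QW$.

\subsection{Approach of this paper}
Let $d_*$ be the positive solution of $d\tanh\frac d2=2$. Since $\log11<2.4$ and $\tanh(\frac12\log 11)=\frac56$, we have $\log11<d_*<2.4$. Numerically,
\begin{equation}\label{const}
d_*=2.3993\ldots,\qquad K_*:=e^{2d_*}=121.35\ldots,\qquad \sigma_*:=2d_*^2=11.51\ldots
\end{equation}
Our main result (Theorem \ref{main}) concerns $n=3$, $k\ge1$, $\widehat k\ge\frac18$ and arbitrary $\mu,\kappa>0$. All envelopes in \eqref{chain} coincide for $\WeH$. They equal the convex envelope of the energy with respect to
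\[
\lam_1-\lam_2+\lam_3,\qquad \lam_1\lam_2-\lam_1\lam_3+\lam_2\lam_3,\qquad \lam_1\lam_2\lam_3,
\]
where $\lam_1\ge\lam_2\ge\lam_3$ are the principal stretches. This gives a necessary and sufficient condition for polyconvexity at $F$, which holds in particular if $\lam_1/\lam_3\le K_*$. The existence of minimizers follows in Theorem \ref{exist}.

The planar proof in \cite{PartII} uses Steigmann's idea \cite{Steigmann} of studying convexity in the invariants of $U$. We use this idea with the sign of the middle stretch reversed. Invariants of signed singular values also occur in \cite{WP}. The description of rank-one connections by interlacing inequalities, and of ellipticity by copositivity on sign patterns, goes back to \v Silhav\'y \cite{Sil99,Sil01}. The instability that we meet is related to Iwaniec's observation \cite{Iwaniec} that $\lam_1/\lam_3$ is not rank-one convex for $n\geq3$.

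Convexification in the three invariants gives a lower bound for $PW$ by Weyl's inequality. The main work is to show that any two contact points of a relevant supporting plane differ with the sign pattern $\pm(+,-,+)$ in the stretches. Such points are rank-one connected, so the lower bound is attained.

\subsection{Notation}
We write $\R_+=(0,\infty)$, $\|\cdot\|$ for the Frobenius norm and $\dev_n$ for the projection onto the traceless matrices. For $\lam\in\R_+^3$ we put
\[
J=\lam_1\lam_2\lam_3,\quad \ell_i=\log\lam_i-\tfrac13\log J,\quad d_{im}=\log\frac{\lam_i}{\lam_m},\quad E=e^{k|\ell|^2},\quad \lam^*=\Big(\frac1{\lam_3},\frac1{\lam_2},\frac1{\lam_1}\Big).
\]
The same quantities for a second triple $\lam'$ carry a prime. We call $\lam$ \emph{ordered} if $\lam_1\ge\lam_2\ge\lam_3$, and we let $\Lambda=\{\lam\in\R_+^3:\lam_1\ge\lam_3\}$. The ordered singular values of $F$ are denoted by $\lam(F)$; for them $\|\dev_3\log U\|^2=|\ell|^2\ge\frac12d_{13}^2$. We write
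\[
\lam\preceq\lam'\quad\text{if}\quad\lam_1\ge\lam_1',\quad\lam_2\le\lam_2',\quad\lam_3\ge\lam_3',
\]
and $\lam\prec\lam'$ if all three inequalities are strict.

We treat all energies
\begin{equation}\label{class}
W(F)=W_{\rm iso}(F)+f(\det F),\qquad W_{\rm iso}(F)=\frac1{2k}\,e^{k\|\dev_3\log U\|^2},
\end{equation}
where
\begin{equation}\label{f}
f\in C^1(\R_+)\text{ is convex},\qquad f\ge0,\qquad \lim_{J\to0}f(J)=\lim_{J\to\infty}f(J)/J=\infty .
\end{equation}
The energy $\WeH/(2\mu)$ has this form for $\widehat k\ge\frac18$, because in that case
\begin{equation}\label{fpp}
J^2f''(J)=\frac{\kappa}{2\mu}\,\big(1-\log J+2\widehat k\log^2J\big)\,e^{\widehat k\log^2J}\ge0 .
\end{equation}
Except in Subsection \ref{limits}, we assume $k\ge1$.

\section{Preliminary results}
\subsection{The alternating invariants}
For $j\in\cH:=\R^2\times\R_+$ let $p_j(z)=z^3-j_1z^2-j_2z+j_3$. We define
\[
j(\lam)=(\lam_1-\lam_2+\lam_3,\ \lam_1\lam_2-\lam_1\lam_3+\lam_2\lam_3,\ \lam_1\lam_2\lam_3),\qquad j(F)=j(\lam(F)),
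\]
so that $p_{j(\lam)}(z)=(z-\lam_1)(z+\lam_2)(z-\lam_3)$. The map $\lam\mapsto j(\lam)$ is injective on $\Lambda$, and it is a local diffeomorphism where $\lam_1>\lam_3$. Moreover,
\begin{equation}\label{ident}
j_1j_2-j_3=(\lam_1-\lam_2)(\lam_2-\lam_3)(\lam_1+\lam_3),\qquad j(\lam^*)=\Big(\frac{j_2}{j_3},\frac{j_1}{j_3},\frac1{j_3}\Big).
\end{equation}
The set $\cD=\{j(\lam):\lam_1>\lam_2>\lam_3\}$ is open. Its closure $\overline\cD$ in $\cH$ corresponds to the ordered triples, and $\partial\cD$ to the ordered triples with two equal entries.

For arbitrary $j\in\cH$, let $z_1,z_2,z_3\in\mathbb C$ be the roots of $p_j$ and put
\[
\Psi(j)=W_{\rm iso}\big(\diag(|z_1|,|z_2|,|z_3|)\big),\qquad \psi(j)=\Psi(j)+f(j_3).
\]
These functions are continuous, and $W(F)=\psi(j(F))$. The scaling $\lam\mapsto t\lam$ acts on $\cH$ by the linear map
\begin{equation}\label{scale}
j\mapsto(tj_1,t^2j_2,t^3j_3),
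\end{equation}
which preserves $\Psi$ and $\cD$. We denote by $C\psi$ the convex envelope of $\psi$ on $\cH$.

\begin{lemma}\label{support}
We have $\psi(j)/(1+|j|)\to\infty$ as $|j|\to\infty$ or $j_3\to0$. For each $j\in\cH$ there is an affine function $\cA\le\psi$ such that $\cA(j)=C\psi(j)$ and $j$ lies in the convex hull of the contact set $Z=\{\psi=\cA\}$.
\end{lemma}
\begin{proof}
If $\ell$ is formed from the moduli of the roots, then $|j_1|\le3j_3^{1/3}e^{|\ell|}$ and $|j_2|\le3j_3^{2/3}e^{|\ell|}$. Hence $|j|\le C(j_3+e^{3|\ell|})$, and the first claim follows from \eqref{f}. Let $\cA$ support $C\psi$ at $j$. The set $Z$ is compact. If $j$ were not in its convex hull, there would be an affine function $l$ with $l(j)>0$ and $l<0$ on $Z$. By the first claim, $\cA+\eta l\le\psi$ for small $\eta>0$. This contradicts $\cA(j)=C\psi(j)$.
\end{proof}

\subsection{Polyconvex minorants and rank-one connections}
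\begin{lemma}\label{lower}
$PW(F)\ge C\psi(j(F))$ for all $F\in\GLp(3)$.
\end{lemma}
\begin{proof}
By isotropy we may take $F=\diag\lam(F)$. Let $Q=\diag(1,-1,1)$. For $G\in\GLp(3)$ the characteristic polynomial of $QG$ is $p_{\iota(G)}$, where
\[
\iota(G)=\big(\tr(QG),\,-\tr\Cof(QG),\,\det G\big)
\]
is linear in $(G,\Cof G,\det G)$. By Weyl's theorem \cite{Weyl}, the logarithms of the moduli of the eigenvalues of $QG$ are majorized by the logarithms of its singular values. Thus they have the same sum, and their sum of squares is not larger. Hence $\psi(\iota(G))\le W(G)$. Therefore $C\psi\circ\iota$ is a polyconvex minorant of $W$, and $\iota(F)=j(F)$.
\end{proof}

\begin{lemma}\label{lamin}
Let $\lam\preceq\lam'$ be ordered. There is a segment $F_\theta=(1-\theta)F_0+\theta F_1$ in $\GLp(3)$ with ${\rm rank}(F_1-F_0)\le1$ such that
\[
j(F_\theta)=(1-\theta)j(\lam)+\theta j(\lam'),\qquad\lam\preceq\lam(F_\theta)\preceq\lam'\qquad(0\le\theta\le1).
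\]
\end{lemma}
\begin{proof}
The interlacing inequalities $-\lam_2'\le-\lam_2\le\lam_3'\le\lam_3\le\lam_1'\le\lam_1$ hold. By the converse of the interlacing theorem \cite[Section 4.3]{HJ}, there is $\zeta\in\R^3$ such that
$M_\theta=\diag(\lam_1',-\lam_2',\lam_3')+(1-\theta)\,\zeta\otimes\zeta$
has the eigenvalues $\lam_1,-\lam_2,\lam_3$ at $\theta=0$. The characteristic polynomial of $M_\theta$ is affine in $\theta$, and its eigenvalues are monotone in $\theta$. Take $F_\theta=-M_\theta$.
\end{proof}

\subsection{The isochoric energy along straight lines}
We say that two different triples $\lam,\lam'\in\Lambda$ \emph{overlap} if some $z\in[\lam_3,\lam_1]\cap[\lam_3',\lam_1']$ is interior to at least one of these intervals. In that case let $j(\theta)=(1-\theta)j(\lam)+\theta j(\lam')$. For $0<\theta<1$ we have $p_{j(\theta)}(z)<0<p_{j(\theta)}(0)$. Hence $j(\theta)=j(\lam(\theta))$ for a smooth curve with $\lam_1(\theta)>\lam_3(\theta)$, which extends continuously to $\lam$ and $\lam'$. A dot denotes $d/d\theta$, and we put
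\[
s_i=\dot\lam_i/\lam_i,\qquad S=s_1+s_2+s_3=\dot J/J,\qquad X=\ell_1s_1+\ell_2s_2+\ell_3s_3 .
\]
A root of $p_{j(\theta)}$ whose velocity vanishes at some $\theta$ is a zero of $p_{j(\lam')}-p_{j(\lam)}$, and so it is constant. Consequently,
\begin{equation}\label{sign}
{\rm sign}\,s_i(\theta)={\rm sign}(\lam_i'-\lam_i)\qquad\text{for all }\theta\in(0,1).
\end{equation}

\begin{lemma}\label{hess}
Let $a(x)=2x\tanh\frac x2$ and $c(x)=2x\coth\frac x2-4$. Along any straight line in $\cH$, at a point $j(\lam)$ with $\lam_1>\lam_3$,
\begin{equation}\label{second}
\frac{\ddot\Psi}{E}=|s|^2-\frac{S^2}3-XS+2kX^2+\frac{a(d_{12})}2s_1s_2+\frac{a(d_{23})}2s_2s_3+\frac{c(d_{13})+4}2s_1s_3 .
\end{equation}
This holds for all $k>0$. For $k\ge1$ it implies $2\ddot\Psi\ge E\,\cG(\lam,s)$, where
\begin{equation}\label{G}
\cG(\lam,s)=(s_1-s_2+s_3)^2+a(d_{12})s_1s_2+a(d_{23})s_2s_3+c(d_{13})s_1s_3+X^2 .
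\end{equation}
\end{lemma}
\begin{proof}
Let $\nu=(\lam_1,-\lam_2,\lam_3)$. The polynomial $\prod_m(z-\nu_m)$ is affine in $\theta$. Differentiating it twice and setting $z=\nu_i$ gives $\ddot\nu_i=2\dot\nu_i\sum_{m\ne i}\dot\nu_m/(\nu_i-\nu_m)$, that is,
\[
\dot s_i=-s_iS+s_i\sum_{m\ne i}\frac{\nu_i+\nu_m}{\nu_i-\nu_m}\,s_m .
\]
Inserting this into $\ddot\Psi=E\,(|s|^2-\frac13S^2+2kX^2+\sum_i\ell_i\dot s_i)$ yields \eqref{second}. For the last claim use $2XS\le\frac13S^2+3X^2$ and $2|s|^2-S^2=(s_1-s_2+s_3)^2-4s_1s_3$.
\end{proof}

The form $\cG$ has the symmetry
\begin{equation}\label{mirror}
\cG\big(\lam^*,(s_3,s_2,s_1)\big)=\cG(\lam,s),
\end{equation}
which exchanges $d_{12}$ and $d_{23}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{pos}
Let $\lam_1>\lam_3$ and $s\ne0$. Then $\cG(\lam,s)>0$ in each of the following cases:
\begin{itemize}
\item[a)] $s_1,s_2,s_3\ge0$;
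\item[b)] $\lam$ is ordered, $s_1<0$, $s_2\ge0$, $s_3\ge0$, and at least one of the inequalities $d_{12}\le d_*$, $d_{23}\le1$, $S\le0$ holds;
\item[c)] $-\frac43\le d_{12}\le0$.
\end{itemize}
\end{lemma}

\section{Polyconvexity of the exponentiated Hencky energy in three dimensions}
\subsection{Contact points}
After the scaling \eqref{scale}, the contact points that we need will be the minimizers of a function
\begin{equation}\label{Theta}
\Theta(j)=\Psi(j)-\beta\,(j_1+j_2)+h(j_3),\qquad\beta>0,\quad h\in C^1(\R_+)\text{ convex}.
\end{equation}
To describe them we use the logarithmic mean $L=\int_0^1\lam_1^t\lam_3^{1-t}dt$, which satisfies $L\,d_{13}=\lam_1-\lam_3$, and the functions
\[
B_\varepsilon(\lam)=2j_1+j_2-\varepsilon(1+\lam_2)L,\qquad A(\lam)=\frac{j_1+2j_2}{j_3}=B_0(\lam^*),\qquad\text{where }j=j(\lam).
\]

\begin{Def}
A triple $\lam\in\Lambda$ is \emph{$\beta$-stationary} if, with $\gamma=E/\beta$,
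\begin{gather}
\gamma\,d_{12}=(1-\lam_3)(\lam_1+\lam_2),\qquad\gamma\,d_{23}=(\lam_1-1)(\lam_2+\lam_3),\label{N1}\\
\gamma\ge(1+\lam_2)L,\quad\text{with equality if }\lam_1>\lam_3.\label{N2}
\end{gather}
Two different $\beta$-stationary triples form an \emph{admissible pair} if they have the same product or if, when labelled so that $J<J'$, they satisfy
\begin{equation}\label{AB}
A(\lam)\le A(\lam'),\qquad\text{and}\qquad B_{3/(2k)}(\lam')\le B_{3/(2k)}(\lam)\ \text{ in case }\lam_1'>\lam_3'.
\end{equation}
\end{Def}

\begin{lemma}\label{stat}
A minimizer of $\Theta$ on a plane $\{j_3=J\}$ has the form $j(\lam)$ with $\lam$ $\beta$-stationary. Two different minimizers of $\Theta$ on $\cH$ come from an admissible pair.
\end{lemma}
\begin{proof}
We have $j_1+j_2=1+j_3-p_j(1)$. The polynomial $p_j$ has a negative root $-\lam_2$, and its other roots satisfy $z_1z_3>0$. Thus $p_j(1)=(1+\lam_2)(1-z_1-z_3+|z_1||z_3|)$. Unless $z_1,z_3>0$, replacing them by their moduli lowers $p_j(1)$ and changes neither $\Psi$ nor $j_3$. So a minimizer on the plane is $j(\lam)$ with $\lam\in\Lambda$, and $\lam$ minimizes
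\[
\frac{E}{2k}+\beta(1+\lam_2)(1-\lam_1)(1-\lam_3)
\]
among all positive triples with product $J$. Differentiation with respect to $\log\lam$ in the directions $(1,-1,0)$ and $(0,1,-1)$ gives \eqref{N1}. The sum of these two equations is
\begin{equation}\label{N3}
\gamma\,d_{13}=(1+\lam_2)(\lam_1-\lam_3),
\end{equation}
which is \eqref{N2} for $\lam_1>\lam_3$. For $\lam_1=\lam_3$, \eqref{N2} is the second order condition in the direction $(1,0,-1)$.

At a minimizer on $\cH$, differentiation along \eqref{scale} gives $3h'(J)=\beta A(\lam)$. Hence
\[
\min\Theta=h(J)-Jh'(J)-\frac\beta3\Big(2j_1+j_2-\frac3{2k}\,\gamma\Big).
\]
The function $h'$ is nondecreasing and $h(J)-Jh'(J)$ is nonincreasing. Together with \eqref{N2}, this gives \eqref{AB}.
\end{proof}

Every $\beta$-stationary triple is of one of three types:
\begin{equation}\label{types}
\begin{array}{ll}
{\rm(O)}&\lam_3\le1\le\lam_1\ \text{ and $\lam$ is ordered};\\[1mm]
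{\rm(R)}&\lam_3>1\ \text{ and }\ -\frac43<d_{12}<0;\\[1mm]
{\rm(L)}&\lam_1<1\ \text{ and }\ -\frac43<d_{23}<0.
\end{array}
\end{equation}
The signs are read off from \eqref{N1}. For the bounds, put $y=-d_{12}$ in case (R) and $y=-d_{23}$ in case (L). Since $\gamma\ge(1+\lam_2)\lam_3$, \eqref{N1} gives $y<1+e^{-y}$, and hence $y<\frac43$.

A triple of type (O) with $\lam_3=1$ or $\lam_1=1$ is one of the triples
\begin{equation}\label{wall}
\lam^m=\begin{cases}(m,m,1),&m\ge1,\\(1,m,m),&0<m\le1,\end{cases}\qquad j(\lam^m)=(1,m^2,m^2),\qquad A(\lam^m)=2+m^{-2}.
\end{equation}

\subsection{Pairs of ordered contact points}
Lemma \ref{pos} leaves some sign patterns undecided at large strain. They will be excluded by the following monotonicity property.

\begin{lemma}\label{mono}
Let $\lam,\lam'$ be ordered, and let each satisfy \eqref{N1} with some $\gamma>0$. Assume that
\[
\lam_1\le\lam_1',\qquad\lam_2\le\lam_2',\qquad\lam_3\ge\lam_3',\qquad J<J',\qquad d_{23}'>d_*.
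\]
Then $B_\varepsilon(\lam)<B_\varepsilon(\lam')$ for $0\le\varepsilon\le\frac32$.
\end{lemma}
\begin{proof}
We first show that $\lam_1'>6$. Put $\delta=d_{12}'$ and $D=d_{23}'$. By \eqref{N1}, \eqref{N3} and $\lam_1'-\lam_3'\ge e^\delta(\lam_2'-\lam_3')$,
\[
\lam_1'-1=\frac{D}{D+\delta}\,\frac{\lam_1'-\lam_3'}{\lam_2'+\lam_3'}\,(1+\lam_2')\ge\frac{D\tanh\frac D2}{D+\delta}\,(e^\delta+\lam_1')\ge\frac{2(e^\delta+\lam_1')}{2.4+\delta}.
\]
Thus $(0.4+\delta)\lam_1'\ge2.4+\delta+2e^\delta>2.4+6\delta$, as claimed.

By the hypotheses,
\[
\log\lam'-\log\lam=t_1(1,0,0)+t_2(1,0,-1)+t_3(0,1,-1)+t_4(0,1,0)
\]
with $t_i\ge0$ and $t_1+t_4>0$. We make these four moves in this order, and now write $\lam$ for the moving point. Along the path $\lam_3\le\min\{1,\lam_1\}$. Let $\partial_i=\lam_i\,\partial/\partial\lam_i$. The integral formula for $L$ gives
\[
\partial_1L+\partial_3L=L,\qquad\partial_3L>0,\qquad\partial_1L\le\tfrac13\lam_1+\tfrac16\lam_3,\qquad(\partial_1-\partial_3)L\le\tfrac14(\lam_1-\lam_3).
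\]
During the respective moves we therefore have
\begin{align*}
\partial_1B_\varepsilon&=\lam_1(2+\lam_2-\lam_3)-\varepsilon(1+\lam_2)\partial_1L\ge\tfrac14\lam_1(1+\lam_2)>0,\\
(\partial_1-\partial_3)B_\varepsilon&=(\lam_1-\lam_3)(2+\lam_2)-\varepsilon(1+\lam_2)(\partial_1-\partial_3)L\ge0,\\
(\partial_2-\partial_3)B_\varepsilon&=(\lam_2+\lam_3)(\lam_1-2)-\varepsilon\lam_2\partial_1L+\varepsilon\partial_3L\ge\lam_2\big(\tfrac12\lam_1-\tfrac94\big)>0,\\
\partial_2B_\varepsilon&=\lam_2(\lam_1+\lam_3-2-\varepsilon L)\ge\lam_2\big(\tfrac13\lam_1-2\big)>0 .
\end{align*}
In the last two moves we used $\lam_1=\lam_1'>6$. In the last one we also used $L\le\lam_1/d_{13}'\le\frac49\lam_1$.
\end{proof}

\begin{proposition}\label{ordered}
Let $\lam,\lam'$ be an admissible pair of ordered triples. Then $\lam\prec\lam'$, or $\lam'\prec\lam$, or $\Psi$ is strictly convex on the segment $[j(\lam),j(\lam')]$.
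\end{proposition}
\begin{proof}
Assume $J\le J'$. Both intervals $[\lam_3,\lam_1]$ and $[\lam_3',\lam_1']$ contain $1$. If $1$ were an endpoint of both, the two triples would have the form \eqref{wall}. On that family $A$ is a strictly decreasing function of $J$, contrary to \eqref{AB}. Hence the triples overlap, and $S\ge0$ along the segment.

Suppose that none of the three alternatives holds. By Lemma \ref{hess} there is $\bar\theta\in(0,1)$ at which $\cG\le0$. By Lemma \ref{pos}a), applied to $\pm s$, the vector $s$ has both a positive and a negative entry. Since its signs do not strictly alternate, one of the vectors $\pm s$ has the form $(-u,v,w)$ or $(w,v,-u)$ with $u>0$ and $v,w\ge0$. By \eqref{sign}, this pattern is the same for all $\theta$.

We claim that $\lam(\theta)$ stays ordered. In the first pattern $d_{12}$ is strictly monotone, hence positive on $(0,1)$. Suppose that $d_{23}<0$ on a maximal open interval. At its two ends $\lam_2=\lam_3$, so there $j_1=\lam_1$ and $j_2=\lam_2^2$. As $s_1s_2\le0$, it follows that the constant derivatives satisfy $\frac{dj_1}{d\theta}\frac{dj_2}{d\theta}\le0$. Then $j_1j_2-j_3$ is concave in $\theta$. It vanishes at both ends, but by \eqref{ident} it is negative between them, which is impossible. The second pattern is treated in the same way, using that $j_1=\lam_3$ and $j_2=\lam_2^2$ where $\lam_1=\lam_2$.

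In the first pattern, Lemma \ref{pos}b) now shows that $d_{12}(\bar\theta)>d_*$ and $v+w>u$. Since $S\ge0$, we have $s=(-u,v,w)$ and $J<J'$. Moreover $d_{12}$ decreases, so $d_{12}(0)>d_*$. The equations \eqref{N1} are preserved by $\lam\mapsto\lam^*$, with $\gamma$ replaced by $\gamma/J$. Thus Lemma \ref{mono} applies to the pair $\lam'^*,\lam^*$. With $\varepsilon=0$ it gives $A(\lam')<A(\lam)$, contrary to \eqref{AB}.

In the second pattern, \eqref{mirror} gives in the same way $s=(w,v,-u)$, $J<J'$ and $d_{23}'>d_*$. Then Lemma \ref{mono} with $\varepsilon=3/(2k)$ contradicts the second inequality in \eqref{AB}.
\end{proof}

\subsection{Two equal principal stretches}
We next show that $\psi$ has a strictly supporting plane at each point of $\partial\cD$. This will confine the relevant contact sets to $\overline\cD$.

\begin{lemma}\label{wallpair}
If $\lam^m,\lam'$ is an admissible pair, then $\Psi$ is strictly convex on $[j(\lam^m),j(\lam')]$.
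\end{lemma}
\begin{proof}
Let $\lam'$ be of type (O), and let $m\ge1$. The relation $\lam^m\prec\lam'$ would give $\lam_1'<\lam_2'$, and $\lam'\prec\lam^m$ would give $\lam_3'>1$. For $m\le1$ these relations would give $\lam_1'<1$ and $\lam_2'<\lam_3'$, respectively. So Proposition \ref{ordered} proves the claim.

For the other types put $r_i=1-1/\lam_i'$. Then
\[
3-A(\lam')=(1+1/\lam_2')(r_1+r_3)+r_1r_3 .
\]
If $\lam'$ is of type (R) and $\lam_3'\ge m$, then $J'>m^2$ and $3-A(\lam')>2r_3\ge2(1-m^{-1})\ge1-m^{-2}$. If $\lam'$ is of type (L) and $\lam_1'\le m$, then $J'<m^2$ and, since $1/\lam_2'>1/\lam_3'>|r_3|$,
\[
A(\lam')-3\ge(1+1/\lam_2')\,|r_3|>(\lam_3')^{-2}-1\ge m^{-2}-1 .
\]
By \eqref{wall}, both cases contradict \eqref{AB}.

There remain type (R) with $1<\lam_3'<m$ and type (L) with $m<\lam_1'<1$. In both cases the triples overlap, and we prove that $\cG>0$ along the segment, using only these inequalities and \eqref{types}. The map $\lam\mapsto\lam^*$ exchanges the two cases. By \eqref{ident} it acts projectively on $j$, so it maps segments to segments. In view of \eqref{mirror} it suffices to treat type (R).

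If $\lam_1'\ge m$, no stretch decreases and Lemma \ref{pos}a) applies. If $\lam_1'<m\le\lam_2'$, then $d_{12}$ decreases from $0$ to $d_{12}'>-\frac43$ and Lemma \ref{pos}c) applies. Finally let $\lam_1'<\lam_2'<m$, so that $s_1,s_2<0<s_3$. The moving point $\lam=\lam(\theta)$ satisfies $\lam_3\le\lam_3'\le\lam_1'\le\lam_1$ and $\lam_2\ge\lam_2'$, and $j_1$ lies between $1$ and $\lam_3'-(\lam_2'-\lam_1')$. Hence
\[
\lam_1-\lam_2=j_1-\lam_3<\lam_3'<\lam_2,\qquad\lam_2-\lam_1=\lam_3-j_1\le\max\{\lam_3'-1,\ \lam_2'-\lam_1'\}.
\]
It follows that $\lam_1/\lam_2<2$ and $\lam_2/\lam_1\le\max\{2,\lam_2'/\lam_1'\}$, so $-\frac43<d_{12}<1$. Where $d_{12}\le0$ we use Lemma \ref{pos}c). Where $d_{12}>0$ the triple is ordered, and we use Lemma \ref{pos}b) for $\lam^*$ and $-(s_3,s_2,s_1)$.
\end{proof}

\begin{proposition}\label{exposed}
For every $j^0\in\partial\cD$ there is an affine function $\cA^0\le\psi$ on $\cH$ such that equality holds exactly at $j^0$.
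\end{proposition}
\begin{proof}
Since $f$ lies above its tangents, it suffices to prove this for $\Psi$. By \eqref{scale} we may assume $j^0=j(\lam^m)$. Let $E$ be evaluated at $\lam^m$, and put
\[
\beta=\frac{E\log m}{m^2-1}\quad(\beta=\tfrac12\text{ if }m=1),\qquad\Theta_0(j)=\Psi(j)-\beta(j_1+j_2)+\tfrac13\beta A(\lam^m)\,j_3 .
\]
We must show that $j^0$ is the only minimizer of $\Theta_0$. By Lemmas \ref{stat} and \ref{wallpair},
\begin{equation}\label{only}
\text{if $j^0$ minimizes a function of the form \eqref{Theta} on $\cH$, then it is its only minimizer.}
\end{equation}
So it is enough to prove $\Theta_0\ge\Theta_0(j^0)$. By continuity in $m$ we may assume $m\ne1$.

By the choice of the coefficients, $\lam^m$ is $\beta$-stationary and $j^0$ is a critical point of $\Theta_0$. The Hessian at $j^0$ is positive definite by Lemma \ref{pos}c) and \eqref{mirror}. Hence $j^0$ is a strict local minimizer.

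On the plane $\{j_3=m^2\}$ the function $\Theta_0$ attains its minimum, by the growth in Lemma \ref{support}. Suppose that $j(\lam')\ne j^0$ is a minimizer there. Then $\lam^m,\lam'$ is an admissible pair, so $\Theta_0$ is strictly convex on the connecting segment. As $j^0$ is critical, this gives $\Theta_0(j(\lam'))>\Theta_0(j^0)$, a contradiction. Thus $j^0$ is the only minimizer on this plane.

Now let $g(J)=(J-m^2)^2(1+1/J)$, which satisfies \eqref{f}, and let $\Theta_\eta=\Theta_0+\eta\,g(j_3)$. If $\Theta_0<\Theta_0(j^0)$ somewhere, then for some $\eta>0$ the set
\[
\mathcal K=\{j\ne j^0:\ \Theta_\eta(j)\le\Theta_0(j^0)\}
\]
is nonempty. It is compact, because $\Theta_\eta$ has compact sublevel sets and $j^0$ is a strict local minimizer. It does not meet the plane $\{j_3=m^2\}$. Off this plane, the quotient $(\Theta_0(j^0)-\Theta_0(j))/g(j_3)$ is at least $\eta$ exactly on $\mathcal K$. So it attains its maximum $\eta_*$ at a point of $\mathcal K$. This point and $j^0$ both minimize $\Theta_{\eta_*}$, contrary to \eqref{only}.
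\end{proof}

\subsection{The main polyconvexity statement}
\begin{theorem}\label{main}
Let $n=3$ and $k\ge1$, and let $W$ be given by \eqref{class} and \eqref{f}. This includes $W=\WeH/(2\mu)$ for all $\mu,\kappa>0$ and $\widehat k\ge\frac18$.
\begin{itemize}
\item[i)] For every $F\in\GLp(3)$,
\begin{align*}
PW(F)&=QW(F)=RW(F)=R_2W(F)=C\psi(j(F))\\
&=\min\Big\{\sum_{i=1}^4\theta_iW(F_i):\ F_i\in\GLp(3),\ \theta_i\ge0,\ \sum_{i=1}^4\theta_i=1,\ \sum_{i=1}^4\theta_i\,j(F_i)=j(F)\Big\}.
\end{align*}
\item[ii)] $W$ is polyconvex at $F$ if two singular values of $F$ are equal, and also if $\lam_1(F)/\lam_3(F)\le K_*$. In particular, $W$ is polyconvex at every point of the cone $\cE_{\sigma_*}$.
\item[iii)] If $PW(F)<W(F)$, then $PW(F)>\frac1{2k}e^{k\sigma_*}$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $j=j(F)$. If $j\in\partial\cD$, then $C\psi(j)=W(F)$ by Proposition \ref{exposed}, and all claims follow from Lemma \ref{lower} and \eqref{chain}. Let $j\in\cD$, and take $\cA$ and $Z$ from Lemma \ref{support}. Denote the coefficients of $j_1$ and $j_2$ in $\cA$ by $\alpha$ and $\beta$.

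\smallskip\noindent\emph{Step 1: $Z\subset\overline\cD$.}
Suppose that $z\in Z\setminus\overline\cD$. The open segment from $j$ to $z$ contains a point $j^0\in\partial\cD$. Then $j^0=\sum\theta_iz^i$ is a convex combination of points of $Z$ in which $z\ne j^0$ has positive weight. With $\cA^0$ from Proposition \ref{exposed} we obtain the contradiction
\[
\psi(j^0)\ge\cA(j^0)=\sum\theta_i\psi(z^i)>\sum\theta_i\cA^0(z^i)=\psi(j^0).
\]

\noindent\emph{Step 2: $Z$ is totally ordered by $\prec$.}
By Chebyshev's inequality, convex combinations of the points $j(x,x,x)=(x,x^2,x^3)$ satisfy $j_1j_2\le j_3$. By \eqref{ident} they do not lie in $\cD$. So $Z$ contains a point $j(\lam)$ with $\lam$ ordered and $\lam_1>\lam_3$. Differentiation at this point as in Lemma \ref{stat} gives
\[
E\,d_{12}=(\alpha-\beta\lam_3)(\lam_1+\lam_2),\qquad E\,d_{23}=(\beta\lam_1-\alpha)(\lam_2+\lam_3).
\]
Thus $\beta\lam_3\le\alpha\le\beta\lam_1$ with at least one strict inequality, and hence $\alpha,\beta>0$. We divide all stretches by $\alpha/\beta$. This preserves their ratios and the relation $\prec$, and it turns $\psi-\cA$ into a function of the form \eqref{Theta}. Such a function cannot be strictly convex on a segment joining two minimizers. By Lemma \ref{stat} and Proposition \ref{ordered}, any two different points of $Z$ are related by $\prec$.

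\smallskip\noindent\emph{Step 3: proof of i).}
By Carath\'eodory's theorem, $j=\sum_{i=1}^4\theta_i\,j(\lam^{(i)})$ with $\theta_i>0$, $j(\lam^{(i)})\in Z$ and $\lam^{(1)}\preceq\dots\preceq\lam^{(4)}$; repetitions are allowed. By Lemma \ref{lamin}, the weighted means of the first two and of the last two points are $j(\lam^-)$ and $j(\lam^+)$, where $\lam^\pm$ are ordered and
\[
\lam^{(1)}\preceq\lam^-\preceq\lam^{(2)}\preceq\lam^{(3)}\preceq\lam^+\preceq\lam^{(4)}.
\]
So Lemma \ref{lamin} applies also to $\lam^-\preceq\lam^+$, and it gives $\lam^-\preceq\lam(F)\preceq\lam^+$. Since $R_1W$ and $R_2W$ depend only on the singular values,
\[
R_2W(F)\le(\theta_1+\theta_2)R_1W(\diag\lam^-)+(\theta_3+\theta_4)R_1W(\diag\lam^+)\le\sum_{i=1}^4\theta_iW(\diag\lam^{(i)})=C\psi(j).
\]
Every competitor in the minimum in i) has a value of at least $C\psi(j)$. Together with Lemma \ref{lower} and \eqref{chain}, this proves i).

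\smallskip\noindent\emph{Step 4: proof of ii) and iii).}
Assume $PW(F)<W(F)$. Then $\lam:=\lam^{(1)}$ and $\lam':=\lam^{(4)}$ are different, so
$\lam_1>\lam_1'\ge\lam_2'>\lam_2\ge\lam_3>\lam_3'$.
We use the normalization of Step 2 and write $x_i=\log\lam_i$. Since $d_{12}>0$ and $d_{23}'>0$, \eqref{N1} gives $x_3'<x_3<0<x_1'<x_1$. The equations \eqref{N1} also say that the three points
\[
\big(x_1,\coth\tfrac{x_1}2\big),\qquad\big(x_2,\tanh\tfrac{x_2}2\big),\qquad\big(x_3,\coth\tfrac{x_3}2\big)
\]
lie on the graph of an affine function $l$ with the positive slope $2\gamma/[(\lam_1-1)(1+\lam_2)(1-\lam_3)]$. Let $\tilde l$ be the corresponding function for $\lam'$. As $\coth$ decreases on each half-line,
\[
\tilde l(x_i')=\coth\tfrac{x_i'}2>\coth\tfrac{x_i}2=l(x_i)>l(x_i')\qquad(i=1,3).
\]
Thus $\tilde l>l$ on $[x_3',x_1']$, which contains $x_2$ and $x_2'$. On the other hand,
\[
\tilde l(x_2')-l(x_2)=\tanh\tfrac{x_2'}2-\tanh\tfrac{x_2}2\le\tfrac12(x_2'-x_2).
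\]
It follows that both $l$ and $\tilde l$ have slope less than $\frac12$. Put $2d=x_1'-x_3$. By the convexity of $\coth$ on $\R_+$,
\[
2\coth\tfrac d2\le\coth\tfrac{x_1'}2-\coth\tfrac{x_3}2=[\tilde l(x_1')-\tilde l(x_2')]+[\tilde l(x_2')-l(x_2)]+[l(x_2)-l(x_3)]<d .
\]
The last inequality is strict because $(\tanh\frac x2)'<\frac12$ for $x\ne0$. Hence $d>d_*$, that is, $\lam_1'/\lam_3>K_*$. Every triple between $\lam$ and $\lam'$ with respect to $\preceq$ therefore has $d_{13}>2d_*$ and $|\ell|^2>\sigma_*$. Applied to $\lam(F)$ this proves ii). Applied to the $\lam^{(i)}$ it proves iii), since $f\ge0$.
\end{proof}

\begin{remark}
If $F$ has distinct singular values, then by i) the energy is polyconvex at $F$ if and only if the tangent plane of $\psi$ at $j(F)$ lies below $\psi$ on $\overline\cD$. If this fails, a laminate of order at most two has lower energy than the homogeneous deformation.
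\end{remark}

\subsection{Bounds for the constants}\label{limits}
\begin{proposition}\label{sharp}
Let $n=3$ and $\mu,\kappa>0$.
\begin{itemize}
\item[i)] For all $k,\widehat k>0$, the energy $\WeH$ is not Legendre--Hadamard elliptic at $\diag(32,1,\frac1{32})\in\cE_{24.1}$.
\item[ii)] For $0<k<\frac56$ and $\widehat k=\frac18$, statements i) and ii) of Theorem \ref{main} cannot both hold.
\end{itemize}
\end{proposition}
\begin{proof}
i) We have $2\log^232<24.1$. Consider the line through $j(32,1,\frac1{32})$ with $s=(1,-2,1)$. It has constant $j_3$, and $S=X=0$ at this point. With $b=\log32$, \eqref{second} gives
\[
\ddot\psi/E=6-4b\tanh\tfrac b2+2b\coth b=6-\tfrac{1794}{1023}\log32<0 .
\]
By Lemma \ref{lamin}, a short piece of this line is realized by a rank-one segment.

ii) The two statements would imply that $\psi=C\psi$, and hence $D^2\psi\ge0$, at $j(\lam)$ for $\lam=e^{2/3}(e^t,1,e^{-t})$ and small $t>0$. There $f''(J)=0$ by \eqref{fpp}. For $s=(1+\frac32t,\,3t,\,-1+\frac32t)$, \eqref{second} gives $\ddot\psi/E=(8k-\frac{20}3)t^2+O(t^4)<0$.
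\end{proof}

In particular, $\cE_{27}$ is not an ellipticity domain of $\WeH$ for any choice of the parameters.

\section{The static problem in the three-dimensional case}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\Gamma_D\subset\partial\Omega$ be nonempty and relatively open. Put
\[
I(\varphi)=\int_\Omega\WeH(\nabla\varphi)\,dx,\qquad\overline I(\varphi)=\int_\Omega Q\WeH(\nabla\varphi)\,dx,
\]
where both integrands are $+\infty$ for $\det\nabla\varphi\le0$. Fix $q>3$ and $\varphi_0\in W^{1,q}(\Omega;\R^3)$ with $I(\varphi_0)<\infty$. Let $\mathcal M$ be the set of $\varphi\in W^{1,q}(\Omega;\R^3)$ with $\varphi=\varphi_0$ on $\Gamma_D$.

\begin{theorem}[Existence of minimizers]\label{exist}
Let $\mu,\kappa>0$, $k\ge1$ and $\widehat k\ge\frac18$.
\begin{itemize}
\item[i)] If $0<\sigma<\sigma_*$ and $\nabla\varphi_0\in\cE_\sigma$ a.e., then $I$ attains its minimum on $\{\varphi\in\mathcal M:\nabla\varphi\in\cE_\sigma\text{ a.e.}\}$.
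\item[ii)] $\overline I$ attains its minimum on $\mathcal M$. Every minimizer whose gradient satisfies $\lam_1/\lam_3\le K_*$ a.e.\ also minimizes $I$ on $\mathcal M$.
\end{itemize}
\end{theorem}
\begin{proof}
By \cite[Section 4]{PartII}, $\WeH(F)\ge c_1\|F\|^q-c_2$ with $c_1>0$. This bound is convex, so it holds also for $P\WeH=Q\WeH$. For the same reason $P\WeH$ dominates the volumetric term, and so it tends to infinity as $\det F\to0$. By the weak continuity of the minors and Ball's lower semicontinuity theorem \cite{Ball}, $\overline I$ is sequentially weakly lower semicontinuous on $W^{1,q}$. It is coercive on $\mathcal M$, so it attains its minimum. The rest of ii) follows from $\overline I\le I$ and Theorem \ref{main}ii).

On the class in i) we have $I=\overline I$. It remains to show that the weak limit $\varphi$ of a minimizing sequence $(\varphi_\nu)$ satisfies the constraint. Since $\overline I(\varphi)<\infty$, we have $\det\nabla\varphi>0$ a.e. With $f$ as in \eqref{f}, let
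\[
G=\lim_{\eta\downarrow0}P\big(W_{\rm iso}+\eta f\circ\det\big).
\]
This is a finite pointwise limit of polyconvex functions, hence polyconvex on $\GLp(3)$ by \cite[Theorem 5.6]{Dac}. Theorem \ref{main}iii) gives $\min\{W_{\rm iso},\frac1{2k}e^{k\sigma_*}\}\le G\le W_{\rm iso}$. Therefore $\cE_\sigma=\{G\le\frac1{2k}e^{k\sigma}\}$. On $\GLp(3)$ the function $G$ is the supremum of countably many affine functions of the minors. Each of them is at most $\frac1{2k}e^{k\sigma}$ at $\nabla\varphi_\nu$, and this inequality passes to the weak limit. Hence $\nabla\varphi\in\cE_\sigma$ a.e.
\end{proof}

\section{Summary and open problems}
For the three-dimensional energy $\WeH$ with $\mu,\kappa>0$, $k\ge1$ and $\widehat k\ge\frac18$ we have obtained the following.
\begin{itemize}
\item The polyconvex, quasiconvex and rank-one convex envelopes coincide. They are given by a convexification in three variables and are attained by laminates of order at most two.
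\item The energy is polyconvex at all $F$ with $\lam_1/\lam_3\le K_*$, hence on $\cE_{\sigma_*}$, and at all $F$ with two equal principal stretches.
\item Minimizers exist under the constraint $\|\dev_3\log U\|^2\le\sigma$, for each $\sigma<\sigma_*$.
\end{itemize}
Our hypothesis $k\ge1$ is stronger than the planar hypothesis $k\ge\frac13$ of \cite{PartII}. By Proposition \ref{sharp}ii), Theorem \ref{main} as stated does not extend below $k=\frac56$. We do not know whether the equality $P\WeH=R\WeH$ alone persists down to $k=\frac13$. The largest cone of polyconvexity is determined implicitly by Theorem \ref{main}i); explicitly, we have only shown that its parameter $\sigma$ lies between $11.5$ and $24.1$. Finally, we have not proved that $\overline I$ is the lower semicontinuous envelope of $I$, since the classical relaxation theorems do not cover the growth of $\WeH$.

\appendix
\section{Appendix: proof of Lemma \ref{pos}}
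The function $a$ is even and nonnegative, and $a(d_*)=4$. For $x>0$ the quotient $a(x)/x$ increases, $a(x)/x^2$ decreases, and
\[
a(x)\le2x,\qquad a'(x)\le2x,\qquad0<c(x)<\min\{a(x),\,x^2/3\}.
\]

\subsection{Case a)}
All terms in \eqref{G} are nonnegative. If $\cG=0$, then $s_2=s_1+s_3$ and $s_1s_3=0$. By \eqref{mirror} we may assume $s_3=0$. Then $s_1=s_2>0$, so $d_{12}=0$. But then $X=\frac23d_{13}s_1\ne0$.

\subsection{Case b)}
Write $s=(-u,v,w)$, $\delta=d_{12}$, $D=d_{23}$ and $d=\delta+D>0$. Then
\[
\ell_1=\tfrac13(d+\delta),\qquad\ell_2=\tfrac13(D-\delta),\qquad|\ell_3|=\tfrac13(d+D),\qquad4\ell_1|\ell_3|\ge\tfrac89d^2,
\]
and
\[
\cG=(u+v-w)^2-a(\delta)uv-c(d)uw+a(D)vw+X^2,\qquad-X=\ell_1u-\ell_2v+|\ell_3|w .
\]
We use repeatedly that $(x+y)^2\ge4xy$ for real $x,y$. In particular,
\begin{equation}\label{sq}
(u+v-w)^2\ge\max\{0,\ 4u(v-w),\ 4v(u-w)\}.
\end{equation}

\noindent\emph{Assume $\delta\le d_*$}, so that $a(\delta)\le4$. If $w=0$, then $\cG\ge(u-v)^2+X^2>0$, because $u=v$ gives $X^2=\delta^2u^2$ if $\delta>0$; for $\delta=0$ we have directly $\cG\ge(u+v)^2>0$. Let $w>0$. By \eqref{sq},
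\begin{equation}\label{b1}
\cG\ge X^2+a(D)vw-c(d)uw-a(\delta)\,w\min\{u,v\}.
\end{equation}
Suppose first that $\delta\le D$, and put $x=\delta/d\le\frac12$ and $\omega=\min\{(1+x)a(d),\frac89d^2\}$. Then $a(\delta)+c(d)<\omega\le4\ell_1|\ell_3|$. Hence $X^2\ge\omega w\,(u-v\,\ell_2/\ell_1)$. Moreover,
\[
\omega\,\frac{\ell_2}{\ell_1}=\omega\,\frac{1-2x}{1+x}\le(1-x)^2a(d)\le a(D).
\]
So \eqref{b1} gives $\cG\ge(\omega-a(\delta)-c(d))\,uw>0$.

If $\delta>D$, then
\[
X^2\ge4|\ell_3|w\,(\ell_1u+|\ell_2|v)\ge\tfrac89d^2uw+\tfrac49(\delta^2-D^2)vw .
\]
We insert this and $\min\{u,v\}\le\frac59u+\frac49v$ into \eqref{b1}. Since $a(\delta)\le d^2$ and $a(\delta)-a(D)\le\delta^2-D^2$, we obtain $\cG\ge(\frac13d^2-c(d))\,uw>0$.

\smallskip\noindent\emph{Assume $D\le1$.} By the previous case we may assume $\delta>d_*>\frac94$. Then
\[
4\ell_1|\ell_2|\ge\tfrac89\delta(\delta-1)>2\delta-2\ge a(\delta)-2,\qquad4\ell_1|\ell_3|-c(d)\ge\tfrac59d^2>2 .
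\]
We have $X^2\ge4\ell_1u\,(|\ell_2|v+|\ell_3|w)$, and $(u+v-w)^2\ge2u(v-w)$ by \eqref{sq}. These inequalities give $\cG>0$ if $v+w>0$. If $v=w=0$, then $\cG\ge u^2>0$.

\smallskip\noindent\emph{Assume $S\le0$}, so that $u=v+w+r$ with $r\ge0$. Then $-X=\ell_1r+\delta v+dw$, and
\[
X^2\ge\delta^2v(v+r)+d^2w^2+\tfrac23d^2wr+2\delta d\,vw .
\]
From $a'(x)\le2x$ we get $a(\delta)+c(d)-a(D)\le\delta^2+d^2-D^2=2\delta d$. Therefore $\cG\ge(r+2v)^2+\frac23d^2w^2>0$.

\subsection{Case c)}
Put $b=\frac12d_{13}>0$, $y=-d_{12}\in[0,\frac43]$ and $\xi=b+y$, so that $d_{23}=\xi+b$. Let
\[
\tau=\frac{\xi^{-1}\sinh\xi+b^{-1}\sinh b}{\cosh\xi+\cosh b},\qquad\varrho=\varrho(b)=\frac{b\coth b-1}{b^2}=\sum_{i\ge1}\frac2{b^2+i^2\pi^2},\qquad\chi=\tfrac34(\tau+\varrho).
\]
The number $\tau$ is a weighted mean of $\xi^{-1}\tanh\xi$ and $b^{-1}\tanh b$. The function $\varrho$ decreases from $\frac13$, and $b^{-1}\tanh b=4\varrho(2b)-\varrho(b)$. Hence
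\begin{equation}\label{tau}
\frac{\tanh\xi}\xi\le\tau\le\frac{\tanh b}b\le3\varrho\le1 .
\end{equation}
We use the variables $S$, $N=s_2-s_1-s_3$ and $Y=2b\,s_3$. We have $a(d_{23})-a(y)=4b\xi\tau$, $c(d_{13})=4b^2\varrho$ and $X=\frac12(b+\frac\xi3)S+\frac y2N-Y$. Substitution in \eqref{G} gives
\begin{align*}
\cG&=N^2+\tfrac14a(y)(S^2-N^2)+\xi\tau(S+N)Y+b\varrho(S-N)Y-\varrho Y^2+X^2\\
&=\frac{4-a(y)}4N^2+\frac{a(y)}4S^2+\frac{3\tau-\varrho}4\,y\,SY+\Gamma\,NY+(2\chi-\chi^2-\varrho)Y^2+(X+\chi Y)^2,
\end{align*}
where
\begin{equation}\label{Gamma}
\Gamma=\xi\tau-b\varrho-\chi y=(\tau-\varrho)b-\frac{3\varrho-\tau}4\,y .
\end{equation}
Note that $4-a(y)\ge4-y^2\ge\frac{20}9$. Also $y^2\le\frac65a(y)$, because $\frac y2\coth\frac y2\le1+\frac{y^2}{12}$.

If $Y=0$, then $\cG=0$ forces $N=X=0$, and hence $s=0$. For $Y\ne0$ we drop the last square and complete the squares in $N$ and $S$. This gives $\cG\ge(M-\frac9{20}\Gamma^2)\,Y^2$, where
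\[
M=2\chi-\chi^2-\varrho-\tfrac3{40}(3\tau-\varrho)^2=\tfrac32\tau+\tfrac12\varrho-\tfrac{99}{80}\tau^2-\tfrac{27}{40}\tau\varrho-\tfrac{51}{80}\varrho^2>\tfrac54\tau(1-\tau)+\tfrac14\varrho ,
\]
since $\varrho\le\frac13$. It remains to show that
\begin{equation}\label{last}
\tfrac9{20}\Gamma^2\le\tfrac54\tau(1-\tau)+\tfrac14\varrho .
\end{equation}

Let $\Gamma\ge0$. By \eqref{tau} and \eqref{Gamma}, $\Gamma\le(\tau-\varrho)b$. This is at most $\tau$: for $b\le1$ that is clear, and for $b>1$ we have $\tau(b-1)\le1-1/b\le b\varrho$. It is also at most $\frac23\tau b\le\frac23\tanh b$. By the concavity of $\tanh$,
\[
b-\tanh b=\int_0^b\tanh^2x\,dx\ge\tfrac b3\tanh^2b,
\]
so $\tanh^2b\le3(1-\tau)$. Thus $\frac9{20}\Gamma^2\le\min\{\frac9{20}\tau^2,\frac35(1-\tau)\}$. The first term gives \eqref{last} for $\tau\le\frac12$, and the second for $\tau\ge\frac12$.

Let $\Gamma<0$. If $\tau\ge\varrho$, then $|\Gamma|\le\frac23\varrho$ by \eqref{Gamma}, so $\frac9{20}\Gamma^2\le\frac1{15}\varrho$. If $\tau<\varrho$, we use $\xi\tau\ge\tanh b\ge b\varrho$, where the second inequality is equivalent to $\sinh2b\ge2b$. Then $|\Gamma|\le\chi y\le\tau+\varrho$. Since $\tau<\varrho\le\frac13$, we get $\frac9{20}\Gamma^2\le\frac9{20}(\tau+\frac13\varrho)$ and $\frac54(1-\tau)\ge\frac56$. This proves \eqref{last} in all cases. \hfill$\Box$

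\end{document}
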